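\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
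\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic Equivalence under Observation Noise]{Asymptotic Equivalence for the Stochastic Heat Equation under Observation Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stochastic heat equation with spatially varying diffusivity $\vt$ is observed under additive white noise on a bounded domain of dimension $d\le5$. We prove that, as the noise level vanishes, this experiment becomes equivalent in Le Cam's sense to observing $\vt^{-d/4}$ in Gaussian white noise of an explicit intensity. The equivalence holds on a H\"older ball if and only if the regularity exceeds $\max\{3/2,(d^2+d+2)/4\}$. For $d\geq3$ this threshold is caused by the Dirichlet boundary. The result extends to semilinear equations. Its analytic core is a local Weyl law for the Fisher information.
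\end{abstract}

\maketitle

\section{Introduction}

Let $X$ solve the stochastic heat equation
\begin{align}\label{eq:spde}
\partial_tX(t,x)=\nabla\cdot\vt(x)\nabla X(t,x)+\sigma\dot W(t,x),\quad t\in[0,T],\ x\in\cD\subset\R^d,
\end{align}
with Dirichlet boundary conditions, and suppose that the function $\vt$ has to be inferred from
\begin{align}\label{eq:obs}
Y(t,x)=X(t,x)+\eps\dot V(t,x).
\end{align}
Here $\dot W$ and $\dot V$ are independent space-time white noises, $T$ and $\sigma$ are fixed, and $\eps\to0$. Pasemann and Rei\ss{} \cite{PR24,PR25} introduced this problem and studied convergence rates for it.

We identify the statistical experiment itself. Let $d\le5$, and consider direct observations of a power of $\vt$ in spatial white noise $\dot\Xi$,
\begin{align}\label{eq:gwn}
Z(x)=\vt(x)^{-d/4}+\frac{d}{4\sqrt{\kappa_dn}}\,\dot\Xi(x),\quad x\in\cD,\qquad n=T\Big(\frac\sigma\eps\Big)^{1+d/2},
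\end{align}
where
\begin{align}\label{eq:kappa}
\kappa_d=\frac{8\,\Gamma(2+d/4)\,\Gamma(3/2-d/4)}{\sqrt\pi\,(d+2)(d+6)\,(4\pi)^{d/2}\,\Gamma(d/2)}.
\end{align}
Theorem \ref{thm:main} states that on a H\"older ball of regularity $\beta$, the Le Cam distance between observing $Y$ and observing $Z$ tends to zero \emph{if and only if}
\begin{align*}
\beta>\beta_d:=\max\Big\{\frac32,\frac{d^2+d+2}{4}\Big\}.
\end{align*}
For $d=1,\dots,5$ the thresholds are $3/2$, $2$, $7/2$, $11/2$ and $8$. Above them, every decision problem with bounded loss has the same asymptotic risk in both models. This covers estimation, testing and confidence sets, and it concerns exact constants as well as rates. Theorem \ref{thm:semi} shows that the same limit and the same threshold arise when a nonlinear reaction term is added to \eqref{eq:spde}.

The main analytic step compares the Fisher information with a weighted $L^2$-norm (Theorem \ref{thm:info}). Two effects separate them. Oscillations of $\vt$ below the length $\delta=\sqrt{\eps/\sigma}$ are damped, and information is lost in a boundary layer of width $\delta$. The first effect determines $\beta_d$ for $d\le2$ and the second for $d\geq3$. To reach the exact threshold, we couple the two experiments by a triangular factorization of the information operator.

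\medskip

Diffusivity estimation without observation noise goes back to \cite{HR95} for spectral data and to \cite{AR21} for local measurements. For the model \eqref{eq:obs}, the estimator of \cite{PR24} attains the rate $n^{-\beta/(2\beta+d)}$ for $d\geq3$ and $1<\beta<2-2/(4+d)$, and the Lipschitz rate for $d\le2$. For constant $\vt$ it obeys a central limit theorem whose variance depends on a kernel. Lower bounds for the rates are derived in \cite{PR25} from Hellinger bounds, and we use the covariance representation and the perturbation identity of that paper. We know of no earlier efficiency bound or equivalence theorem for this model.

Asymptotic equivalence with white noise was first established for regression \cite{BL96} and for density estimation \cite{Nus96}. The results closest to ours concern Gaussian models with unknown covariance: stationary time series \cite{GNZ10}, volatility under microstructure noise \cite{Rei11}, and locally stationary processes \cite{BMR24}. From \cite{BMR24} we take two ideas. One is to make a pilot estimator almost independent of the data by adding noise to it. The other is to reduce to a sufficient vector of quadratic forms. The normal approximation of that vector in \cite{BMR24} requires its dimension $m$ to satisfy $m^{10}\log n=o(n)$. We need $m$ close to $\sqrt n$, and achieve this with the entropy bounds of \cite{NPS14,LNP15}. Our pilot estimator uses the time-shifted instruments of \cite{PR24}. The use of a sign recovery problem to disprove equivalence follows \cite{BZ98}.

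\medskip

Section \ref{sec:model} defines the experiments and Section \ref{sec:loc} reduces them to small neighborhoods. Section \ref{sec:main} contains the main results and Section \ref{sec:info} the expansion of the Fisher information. The remaining proofs are given in the appendices.

\section{The Statistical Experiments}\label{sec:model}

Let $\cD\subset\R^d$, $1\le d\le5$, be a bounded domain with $C^\infty$ boundary, and put $\cH=L^2([0,T]\times\cD)$. For $\beta>0$ and $0<\underline\vt<\bar\vt$, the parameter set is
\[
\Theta=\Theta_\beta=\{\vt\in C^\beta(\bar\cD):\ \vt\geq\underline\vt,\ \|\vt\|_{C^\beta}\le\bar\vt\}.
\]
For integer $\beta$, membership in $C^\beta$ means that the derivatives of order $\beta-1$ are Lipschitz. The initial condition $X_0=\xi\in L^2(\cD)$ is deterministic and known. For $d=1$ we assume $\xi\in H^1_0(\cD)$. The noise levels $\sigma$ and $\eps$ are known as well.

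Write $A_g=-\nabla\cdot g\nabla$. For $\vt\in\Theta$, $A_\vt$ denotes the self-adjoint Dirichlet realization, and we set
\[
m_\vt(t)=e^{-tA_\vt}\xi,\qquad (G_\vt\varphi)(t)=\int_0^te^{-(t-s)A_\vt}\varphi(s)\diff s.
\]
The meaning of \eqref{eq:spde}, \eqref{eq:obs} is that we observe the Gaussian process
\[
Y(\varphi)=\langle m_\vt,\varphi\rangle+\sigma\dot W(G_\vt^*\varphi)+\eps\dot V(\varphi),\qquad\varphi\in\cH,
\]
where $\dot W,\dot V$ are independent isonormal processes on $\cH$. Let $P_\vt$ be its law and $\cE_\eps=(P_\vt)_{\vt\in\Theta}$. The experiment given by \eqref{eq:gwn} is called $\cG_\eps$. All processes are realized on $\R^{\mathbb N}$ through an orthonormal basis.

The deficiency of $(P_\vt)$ with respect to $(P'_\vt)$ is $\inf_K\sup_\vt\TV(KP_\vt,P'_\vt)$, with the infimum over Markov kernels. The Le Cam distance $\Delta$ is the larger of the two deficiencies. It bounds the difference of minimax risks and of Bayes risks for all losses with values in $[0,1]$, see \cite{LCY00}.

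Dividing $Y$ by $\sigma$, we assume $\sigma=1$ in all proofs. Then
\[
\delta=\sqrt\eps,\qquad n=T\delta^{-d-2},
\]
and $Y$ has covariance operator $Q_\vt=G_\vt G_\vt^*+\eps^2$. Throughout, $\eta\in(0,1/4)$ is a sufficiently small constant depending on $\beta$ and $d$. All bounds hold for small $\eps$ and are uniform over $\Theta$. A quantity is called \emph{negligible} if it is $\cO(n^{-c})$ for some $c>0$. Further notation is listed in Appendix \ref{sec:notation}.

\section{Localization}\label{sec:loc}

Let $\beta>1$. Fix $\vt_0\in\Theta$, abbreviate the index $\vt_0$ by $0$, and write $\vt\in\Theta$ as $\vt=\vt_0(1+u)$. The whitened observation $\bar Y=Q_0^{-1/2}(Y-m_0)$ is an invertible transformation of $Y$. For $u\in C^1(\bar\cD)$ define
\begin{align*}
N&=Q_0^{-1/2}G_0, & E_u&=A_{\vt_0u}G_0=uA_0G_0-\nabla u\cdot B,\\
B&=\vt_0\nabla G_0, & D_u&=-N(E_u+E_u^*)N^*.
\end{align*}
The operator $D_u$ is the derivative of the covariance of $\bar Y$ in direction $u$. The corresponding Fisher information, and that of $\cG_\eps$, are
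\[
\cI(u,v)=\tfrac12\tr(D_uD_v),\qquad \cJ(u,v)=\kappa_dn\int_\cD\vt_0^{-d/2}uv .
\]
We write $\cS(\cI)$ for the Gaussian shift experiment in which a linear image of $u$ with squared norm $\cI(u,u)$ is observed in standard white noise, and likewise $\cS(\cJ)$. Such an experiment is determined up to equivalence by its quadratic form.

Put $p=4$ for $d=1$ and $p=(d+2)/(1-\eta)$ otherwise. We measure the size of $u$ by
\[
[u]=n^{1/4}\|u\|_\infty+\Lambda\|\nabla u\|_\infty,\qquad \Lambda=n^{1/4-1/p}\lesssim1+n^{1/4}\delta^{1-\eta}.
\]

\begin{lemma}[linearization]\label{lem:lin}
If $[u]$ is below a small constant, then
\[
\|E_u\|+\|D_u\|_{S_4}+\TV\big(\cL_\vt(\bar Y),\cN(0,1+D_u)\big)\lesssim[u].
\]
\end{lemma}

\begin{proof}
See Appendix \ref{sec:lin}.
\end{proof}

Our neighborhoods are
\[
\Theta(\vt_0)=\{\vt\in\Theta:\|\vt-\vt_0\|_\infty\le r\},\qquad r=h_1^\beta\log^3n,\qquad h_1=n^{-1/(2\beta+2d)}.
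\]
On $\Theta(\vt_0)$ we have $\|u\|_{C^\beta}\lesssim1$, so interpolation gives $\|\nabla u\|_\infty\lesssim r^{1-1/\beta}$. Since $r^{1/\beta}\geq h_1\geq\delta^{1-\eta}$, it follows that
\begin{align}\label{eq:usmall}
[u]\lesssim n^{1/4}r+r^{1-1/\beta},\quad\text{which is negligible if }\beta>d.
\end{align}
A center $\vt_0$ can be found almost independently of the data.

\begin{lemma}[decoupled pilot estimator]\label{lem:pilot}
In each of $\cE_\eps$ and $\cG_\eps$ there are a randomized estimator $\tilde\vt$ with values in a finite subset of $\Theta$, and probability measures $\nu_\vt$ on that subset, such that uniformly in $\vt\in\Theta$
\[
\TV\big(\cL_\vt(\mathrm{data},\tilde\vt),\cL_\vt(\mathrm{data})\otimes\nu_\vt\big)\to0,\qquad\nu_\vt\{\vt_0:\vt\in\Theta(\vt_0)\}\to1.
\]
\end{lemma}

\begin{proof}
See Appendix \ref{sec:pilot}.
\end{proof}

\section{Main Results}\label{sec:main}

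\subsection{Linear Theory}

\begin{theorem}[asymptotic equivalence]\label{thm:main}
Let $1\le d\le5$ and $\eps\to0$.
\begin{enumerate}
\item[a)] If $\beta>\beta_d$, then $\Delta(\cE_\eps,\cG_\eps)\to0$.
\item[b)] If $0<\beta\le\beta_d$, then $\liminf\Delta(\cE_\eps,\cG_\eps)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Note that $\beta_d\geq\max\{d,1+d/2\}$. Restrict the four experiments
\[
\cE_\eps,\qquad\cS(\cI),\qquad\cS(\cJ),\qquad\cG_\eps
\]
to $\Theta(\vt_0)$. By Propositions \ref{prop:shift} and \ref{prop:compare}, consecutive ones have negligible distance, uniformly in $\vt_0$. Let $K_{\vt_0}$ be the resulting kernels from $\cE_\eps$ to $\cG_\eps$, and apply $K_{\tilde\vt}$ to $Y$. By Lemma \ref{lem:pilot}, the law of the outcome is within $o(1)$ of $\int K_{\vt_0}P_\vt\,\nu_\vt(\diff\vt_0)$. This mixture is within $o(1)$ of $\cL_\vt(Z)$, uniformly in $\vt$. The same argument works from $\cG_\eps$ to $\cE_\eps$.

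b) See Appendix \ref{sec:nec}.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item[a)] The threshold has the following interpretation. An oscillation of wave length $\delta$ can have amplitude $\delta^\beta$, which is invisible in \eqref{eq:gwn} exactly if $\beta>1+d/2$. Next, let $h=n^{-1/(2\beta+d)}$. About $h^{1-d}$ cells of size $h$ touch the boundary, and each loses a fraction $\delta/h$ of its information. The total loss is undetectable exactly if $h^{1-d}(\delta/h)^2\to0$, that is, if $\beta>(d^2+d+2)/4$.
\item[b)] Part b) of the theorem concerns the totality of decision problems. Particular minimax rates may still agree below $\beta_d$, as they do in the range covered by \cite{PR24}.
\item[c)] The information on $\log\vt$ per unit volume is $\kappa_dT(\sigma/\eps)^{1+d/2}\vt^{-d/2}$. This quantifies the observation in \cite{PR24} that large $\sigma$ and small $\vt$ are favorable. We have $\kappa_1\approx0.0351$, $\kappa_2=3/(64\pi)$ and $\kappa_3\approx0.0050$. For $d\geq6$ the integral \eqref{eq:f} behind $\kappa_d$ diverges.
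\end{enumerate}
\end{remark}

\begin{corollary}[exact risks and efficiency]\label{cor:eff}\
\begin{enumerate}
\item[a)] Let $\beta>\beta_d$. For any subsets of $\Theta$ and any losses with values in $[0,1]$, both of which may depend on $\eps$, the minimax risks in $\cE_\eps$ and $\cG_\eps$ differ by $o(1)$.
\item[b)] For constant $\vt\in(\underline\vt,\bar\vt)$ there is a randomized estimator $\hat\vt$ based on $Y$ with
\[
\sqrt n(\hat\vt-\vt)\xrightarrow{d}\cN\Big(0,\frac{\vt^{2+d/2}}{\kappa_d|\cD|}\Big).
\]
It is locally asymptotically minimax for every bounded bowl-shaped loss.
\end{enumerate}
\end{corollary}

\begin{proof}
Part a) follows from $\Delta\to0$. For constant $\vt$, the spatial average $\bar Z$ of $Z$ is sufficient in $\cG_\eps$ and has law $\cN(\vt^{-d/4},d^2/(16\kappa_dn|\cD|))$. The estimator $|\bar Z|^{-4/d}$ has the properties in b). Both the estimator and the lower bound carry over to $\cE_\eps$.
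\end{proof}

\subsection{Semilinear Theory}

We now replace \eqref{eq:spde} by
\begin{align}\label{eq:semi}
\partial_tX=\nabla\cdot\vt\nabla X+F(X)+\sigma\dot W.
\end{align}
The state space $\mathbb X$ is $L^q(\cD)$ with some $2\le q<\infty$ if $d=1$, and $H^{-d}(\cD)$ if $d\geq2$. Let $X^\vt$ be the solution of the linear equation.

\medskip
\noindent\textbf{Assumption $(F)$:} The map $F:\mathbb X\to L^2(\cD)$ is continuous and of polynomial growth, and for all $\vt\in\Theta$ the variable
\[
L_\vt=\exp\Big(\frac1\sigma\int_0^T\langle F(X_t^\vt),\diff W_t\rangle-\frac1{2\sigma^2}\int_0^T\|F(X^\vt_t)\|^2\diff t\Big)
\]
has expectation one.
\medskip

By Girsanov's theorem, $X^\vt$ solves \eqref{eq:semi} under the measure with density $L_\vt$. Let $\cE^F_\eps$ consist of the laws of $Y$ under these measures. By Novikov's criterion, $(F)$ holds for every bounded continuous $F$. In $d=1$ this includes all bounded continuous pointwise reaction terms. In $d\geq2$ the state is a distribution, so $F$ has to involve some smoothing.

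\begin{theorem}[semilinear equations]\label{thm:semi}
Let $\beta>1$ and assume $(F)$. Then Theorem \ref{thm:main} holds with $\cE^F_\eps$ in place of $\cE_\eps$. In a), the kernel that turns $Y$ into $Z$ can be chosen independently of $F$.
\end{theorem}

\begin{proof}
See Appendix \ref{sec:semi}.
\end{proof}

In particular, the optimal risks in Corollary \ref{cor:eff} are attained without knowledge of the reaction term.

\section{Information Approximation}\label{sec:info}

Let $(\lambda_j,e_j)$ be the eigenvalues and normalized eigenfunctions of $A_0$. Define the function $f$, and note its relation to $\kappa_d$:
\begin{align}\label{eq:f}
f(a)=\frac1\pi\int_\R\frac{a^4\,\diff\omega}{(\omega^2+a^2)^2(1+\omega^2+a^2)^2},\qquad\frac1{(2\pi)^d}\int_{\R^d}f(|k|^2)\diff k=\kappa_d.
\end{align}
Indeed, polar coordinates in $(a,\omega)$ turn the last integral into
\[
\frac{1}{\pi(4\pi)^{d/2}\Gamma(d/2)}\int_{-\pi/2}^{\pi/2}(\cos\phi)^{3+d/2}\diff\phi\int_0^\infty\frac{t^{d/2}\,\diff t}{(1+t^2)^2},
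\]
and these two beta integrals give \eqref{eq:kappa}. With $\rho(x)=\operatorname{dist}(x,\partial\cD)$, the information density and the boundary weight are
\[
\iota(x)=\frac T\eps\sum_jf(\eps\lambda_j)e_j(x)^2,\qquad\varpi(x)=\big(1+\rho(x)/\delta\big)^{-2}.
\]

\begin{theorem}[local Weyl law for the Fisher information]\label{thm:info}
Let $\beta>1$ and $\vt_0\in\Theta$.
\begin{enumerate}
\item[a)] $\cI(u,u)\lesssim n\|u\|^2$ for $u\in C^1(\bar\cD)$.
\item[b)] For $u\in C^2(\bar\cD)$,
\[
\Big|\cI(u,u)-\int_\cD\iota u^2\Big|\lesssim n\big(\delta^2\|u\|\|u\|_{H^2}+\delta\|u\|^2\big).
\]
\item[c)] $|\iota-\kappa_dn\vt_0^{-d/2}|\lesssim n\big((\delta\|\nabla\vt_0\|_\infty)^{1-\eta}+\varpi\big)$ on $\cD$.
\item[d)] If $\vt_0$ is constant and $d\geq2$, then
\[
\int_\cD(\kappa_dn\vt_0^{-d/2}-\iota)=n\delta\Big(\frac{\kappa_{d-1}}4|\partial\cD|\,\vt_0^{-(d-1)/2}+o(1)\Big).
\]
\end{enumerate}
\end{theorem}

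\begin{proof}
See Appendix \ref{sec:proofinfo}.
\end{proof}

For a function $u$ varying on the scale $h$, the relative error in b) is $(\delta/h)^2+\delta$. Near the boundary, the loss in d) has the larger relative order $\delta/h$. This difference in order is what allows us to locate the threshold.

\appendix

\section{Notation}\label{sec:notation}

\begin{description}
\item[\emph{Norms.}] $\|\cdot\|$ is the $L^2$-norm or the operator norm, and $\|\cdot\|_{S_q}$ is the Schatten norm. We write $a\lesssim b$ for $a=\cO(b)$, and $a\sim b$ for $a\lesssim b\lesssim a$.

\item[\emph{Boundary weight.}] Integration over the level sets of $\rho$ and the trace inequality on these sets give
\begin{align}\label{eq:trace}
\int_\cD\varpi\lesssim\delta,\qquad\int_\cD\varpi v^2\lesssim\delta\|v\|\|v\|_{H^1}.
\end{align}

\item[\emph{Smoothing.}] Fix $\psi\in C_c^\infty(\R^d)$ with $\sum_{i\in\mathbb Z^d}\psi(\cdot-i)^2=1$. At a small scale $l$ put $\psi_i=\psi(\cdot/l-i)$. If $\operatorname{supp}\psi_i$ meets $\cD$, choose a cube $\cC_i\subset\cD$ of side $l$ at distance $\cO(l)$ from it. Let $\pi_iv$ be the least squares approximation of $v$ on $\cC_i$ by a polynomial of degree at most $\lceil\beta\rceil$, and set $S_lv=\sum_i\psi_i^2\pi_iv$. This operator is local at scale $l$ and reproduces polynomials. Hence, for integers $j\geq0$ and $0<\gamma\le\beta$,
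\begin{equation}\label{eq:smooth}
\begin{gathered}
\|S_lv\|_{H^j}\lesssim l^{-j}\|v\|,\qquad\|S_lv\|_{C^j}\lesssim l^{-j}\|v\|_\infty,\\
\|v-S_lv\|_\infty\lesssim l^\gamma\|v\|_{C^\gamma},\qquad\|S_lv-S_{l'}v\|_{C^j}\lesssim(l^{\beta-j}+l'^{\beta-j})\|v\|_{C^\beta}.
\end{gathered}
\end{equation}
For the second line, subtract the Taylor polynomial of $v$ at the point in question.
\end{description}

\section{Derivation of the Main Results}

\subsection{Linearization}\label{sec:lin}

In the eigenbasis of $A_0$, the operators $G_0$ and $N$ are block diagonal. Their blocks act on $L^2([0,T])$ and are given, with $a=\lambda_j$, by
\[
\sG_a\varphi(t)=\int_0^te^{-a(t-s)}\varphi(s)\diff s,\qquad\sN_a=(\sG_a\sG_a^*+\eps^2)^{-1/2}\sG_a.
\]
For $g=\sG_a\varphi$ we have $g(0)=0$ and $\|\varphi\|^2=\|g'\|^2+a^2\|g\|^2+ag(T)^2$. Therefore
\begin{align}\label{eq:G}
\|A_\vt G_\vt\|\le1,\qquad\|\partial_tG_\vt\|\le1,\qquad\|\sN_a\|^2\le(1+\eps^2a^2)^{-1}.
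\end{align}
By the min-max principle, the $k$-th singular value of $\sG_a$ is $\cO((a+k)^{-1})$, and that of $\sN_a$ is $\cO((1+\eps(a+k))^{-1})$. By Lemma \ref{lem:spec}, there are $\cO(R^{1+d/2})$ pairs $(j,k)$ with $\lambda_j+k\le R$. Since $1+d/2<4$, $p>d+2$ and $B^*B\lesssim G_0^*A_0G_0$, we obtain
\begin{align}\label{eq:schatten}
\|N\|_{S_q}\lesssim n^{1/q}\quad(4\le q\le\infty),\qquad\|B\|_{S_p}\lesssim1.
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
We have $\|E_u\|\lesssim\|u\|_{C^1}\lesssim[u]$. H\"older's inequality and \eqref{eq:schatten} give $\|NE_u\|_{S_4}+\|E_uN^*\|_{S_4}\lesssim[u]$, which also bounds $\|D_u\|_{S_4}$.

Write $E=E_u$ and $J=(1+E)^{-1}$. From $(\partial_t+A_\vt)G_0=1+E$ we get $G_\vt=G_0J$. Thus the covariance of $\bar Y$ is
\[
1+N(JJ^*-1)N^*=1+D_u+N(EJE+E^*J^*E^*+EJJ^*E^*)N^*.
\]
The last term is $\cO([u]^2)$ in $S_2$.

The mean of $\bar Y$ is $-NA_{\vt_0u}m_\vt$, because $m_\vt-m_0=-G_0A_{\vt_0u}m_\vt$. For $d\geq2$ its norm is at most
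\[
\|NA_0^{1/2}\|\,\|A_0^{-1/2}A_{\vt_0u}m_\vt\|\lesssim\delta^{-1}\|u\|_\infty\|\nabla m_\vt\|\lesssim[u]\,\|\xi\|.
\]
For $d=1$ it is $\cO(\|u\|_{C^1}\|A_\vt m_\vt\|)=\cO([u]\|\xi\|_{H^1})$. Now apply Lemma \ref{lem:tv}.
\end{proof}

\subsection{Gaussian Approximation}\label{sec:gauss}

Assume $\beta>\max\{d,1+d/2\}$. Put $\ell_0=n^{-1/(2\beta)-\eta}$ and $\ell=n^{-\eta}\ell_0$. For small $\eta$ we have $\ell\geq\delta^{1-\eta}$, and $\ell^{-d}n^{-1/2}$ is negligible.

Let $k_0$ be a large integer, and take an orthonormal basis of $L^2(\cD)$ that is orthogonal in $H^{k_0}(\cD)$. Let $\cV$ be spanned by the basis functions of $H^{k_0}$-norm at most $\ell^{-k_0}$, and let $\Pi_\cV$ be the orthogonal projection onto $\cV$. The Gagliardo--Nirenberg inequalities give, for $v\in\cV$ and $j\le2$,
\begin{align}\label{eq:inverse}
\|v\|_{H^j}\lesssim\ell^{-j}\|v\|,\qquad\|v\|_{C^j}\lesssim\ell^{-j-d/2}\|v\|.
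\end{align}
In particular $\dim\cV\lesssim\ell^{-d}$. They also give $\|(1-\Pi_\cV)g\|_{C^2}\lesssim\ell^{k_0-2-d/2}\|g\|_{H^{k_0}}$. By \eqref{eq:smooth} we can thus fix $k_0$ such that
\begin{align}\label{eq:proj}
\|(1-\Pi_\cV)S_lg\|_{C^2}\le n^{-2}\|g\|\quad\text{for }l\geq\ell_0.
\end{align}
Set $v_u=\Pi_\cV S_{\ell_0}u$. Then $\|u-v_u\|_\infty\lesssim\ell_0^\beta$. By Theorem \ref{thm:info} a),
\begin{align}\label{eq:sieve}
\cI(u-v_u,u-v_u)+\cJ(u-v_u,u-v_u)\lesssim n\ell_0^{2\beta}\quad\text{is negligible}.
\end{align}
By Theorem \ref{thm:info} b), c), together with \eqref{eq:trace} and \eqref{eq:inverse},
\begin{align}\label{eq:Rsmall}
|\cI(v,v)-\cJ(v,v)|\lesssim(\delta/\ell+\delta^{1-\eta})\,\cJ(v,v),\qquad v\in\cV.
\end{align}

\begin{proposition}[local Gaussian shifts]\label{prop:shift}
Let $\beta>\max\{d,1+d/2\}$. On $\Theta(\vt_0)$, both $\Delta(\cE_\eps,\cS(\cI))$ and $\Delta(\cG_\eps,\cS(\cJ))$ are negligible.
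\end{proposition}

\begin{proof}
Since $\vt^{-d/4}=\vt_0^{-d/4}(1-\frac d4u)+\cO(r^2)$, the second distance is $\cO(\sqrt nr^2)$.

For the first, Lemma \ref{lem:lin}, \eqref{eq:usmall} and \eqref{eq:sieve} allow us to replace $\cE_\eps$ by the family $\cN(0,1+D_{v_u})$, and $u$ by $v_u$ in $\cS(\cI)$. They also show that $\|D_{v_u}\|_{S_4}$ is negligible. Let $(\phi_i)$ be an $\cI$-orthonormal basis of $\cV$. By Lemma \ref{lem:clt} it suffices to show that $\varsigma=\|\sum_iD_{\phi_i}^2\|_{S_2}$ is negligible. From \eqref{eq:inverse} and \eqref{eq:Rsmall},
\[
\sum_i\phi_i(x)^2\lesssim\frac{\ell^{-d}}n,\qquad\sum_i|\nabla\phi_i(x)|^2\lesssim\frac{\ell^{-d-2}}n.
\]
Up to signs, $D_{\phi_i}$ is the sum of $d+1$ operators $U_i=Ng_iC$ and their adjoints. Here $(g_i,C)$ is $(\phi_i,A_0G_0N^*)$ or $(\partial_k\phi_i,B_kN^*)$, and $\|C\|_{S_4}$ is $\cO(n^{1/4})$ or $\cO(\Lambda)$, respectively.

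Put $\bar g=\|\sum_ig_i^2\|_\infty$. As $\|N\|\le1$, we have $\sum_iU_i^*U_i\le\bar g\,C^*C$. The integral kernel of $\sum_ig_iCC^*g_i$ is that of $CC^*$ multiplied by $\sum_ig_i(x)g_i(y)$, which is bounded by $\bar g$. Hence
\[
\Big\|\sum_iU_i^*U_i\Big\|_{S_2}+\Big\|\sum_iU_iU_i^*\Big\|_{S_2}\le2\bar g\,\|C\|_{S_4}^2.
\]
By the operator Cauchy--Schwarz inequality, $\sum_iD_{\phi_i}^2$ is bounded by a constant times the sum of these positive operators. Since $\Lambda^2\lesssim1+\sqrt n\ell^2$, we conclude that
\[
\varsigma\lesssim\frac{\ell^{-d}}n\big(\sqrt n+\ell^{-2}\Lambda^2\big)\lesssim\frac{\ell^{-d}}{\sqrt n}+\Big(\frac\delta\ell\Big)^{d+2}.\qedhere
\]
\end{proof}

\subsection{Comparison of the Two Shifts}

\begin{proposition}[change of information]\label{prop:compare}
Let $\beta>\beta_d$. On $\Theta(\vt_0)$, the distance $\Delta(\cS(\cI),\cS(\cJ))$ is negligible.
\end{proposition}

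\begin{proof}
\emph{A Hilbert norm for the error.} With $l$ ranging over the dyadic numbers between $\delta$ and a small constant, define
\[
\tn v^2=\delta^4\|v\|_{H^2}^2+\delta^{2-2\eta}\|v\|^2+\sum_l\frac\delta l\int_\cD\varpi(v-S_lv)^2.
\]
By \eqref{eq:trace} and \eqref{eq:smooth}, each summand is $\cO(\delta^2\|v\|^2_{C^{1/2}})$. Thus
\begin{align}\label{eq:tn}
\tn v\lesssim\delta^2\|v\|_{C^2}+\delta^{1-\eta}\|v\|_\infty^{1/2}\|v\|_{C^1}^{1/2}.
\end{align}
The same bounds give, for each $l$,
\[
\int\varpi v^2\le2\int\varpi(S_lv)^2+2\int\varpi(v-S_lv)^2\lesssim\frac\delta l\|v\|^2+\frac l\delta\tn v^2.
\]
If $\tn v\le\|v\|$, choose $l\sim\delta\|v\|/\tn v\in[\delta,\delta^\eta]$. Otherwise use $\varpi\le1$. In both cases $\int\varpi v^2\lesssim\|v\|\tn v$, and Theorem \ref{thm:info} yields
\[
|\cI(v,v)-\cJ(v,v)|\lesssim n\|v\|\tn v.
\]

\emph{The coupling.} Equip $\cV$ with the scalar product $\cJ$, with norm $|\cdot|$, and write $\cI=\cJ(\cdot,(1+R)\cdot)$ on $\cV$. The norm $\|R\|$ is negligible by \eqref{eq:Rsmall}, and $\delta\|v\|\le\tn v\lesssim\|v\|$ on $\cV$. Lemma \ref{lem:chol} therefore provides an operator $M$ with
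\[
(1+M)^*(1+M)=1+R,\qquad|Mv|\lesssim\sqrt n\,\tn v\log^2n.
\]
Let $\zeta$ be standard normal in $\cV$. By \eqref{eq:sieve}, we have to compare the observations $v_u+\zeta$ and $(1+M)v_u+\zeta$. Put $h=n^{-1/(2\beta+d)}$ and $S=\Pi_\cV S_h$, acting on $\cV$. Then
\[
(1+MS)(v_u+\zeta)=(1+M)v_u-M(v_u-Sv_u)+(1+MS)\zeta.
\]
We show that $|M(v_u-Sv_u)|$ and $\|MS\|_{S_2}=(\bE|MS\zeta|^2)^{1/2}$ are negligible. Then $1+MS$ is invertible, and Lemma \ref{lem:tv} bounds both deficiencies.

\emph{Bias and variance.} By \eqref{eq:proj}, up to an error $\cO(n^{-2})$ in $C^2$,
\[
v_u-Sv_u=(S_{\ell_0}u-S_hu)+S_h(u-v_u).
\]
So \eqref{eq:smooth} gives $\|v_u-Sv_u\|_{C^j}\lesssim h^{\beta-j}+\ell_0^{\beta-j}$ for $j\le2$. The function $S_h\zeta$ is determined by $\cO(h^{-d})$ Gaussian coefficients of rescaled local polynomials, each of variance $\cO(n^{-1}h^{-d})=\cO(h^{2\beta})$. Therefore $\bE\|S\zeta\|_{C^j}^2\lesssim h^{2\beta-2j}\log n$.

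We insert these bounds into \eqref{eq:tn} and use $\sqrt nh^\beta=h^{-d/2}$ and $\delta\le\ell_0\le h$. Up to logarithms, both quantities are at most of order
\[
\delta^2h^{-2-d/2}+\delta^{1-\eta}h^{-(d+1)/2}+\sqrt n\ell_0^\beta.
\]
The third term is negligible. So is the second for small $\eta$, because $h\sim\delta^{(d+2)/(2\beta+d)}$ and $4\beta+2d>(d+1)(d+2)$. For $d\geq2$ the first term is at most the square of the second. For $d=1$ it is $\cO(\delta^{1/8})$, since $h\gtrsim\delta^{3/4}$.
\end{proof}

\subsection{The Pilot Estimator}\label{sec:pilot}

\begin{proof}[Proof of Lemma \ref{lem:pilot}]
We start with $\cE_\eps$.

\emph{Local statistics.} Take $K\in C_c^\infty((0,1)^d)$ with $\|K\|=1$, and a probability density $\alpha\in C_c^\infty((0,1))$. Fix one of the cubes $\cC_i$ at scale $h_1$. Let $\cX$ be the set of pairs $(k,x)\in\mathbb Z\times\delta\mathbb Z^d$ such that $x+(0,\delta)^d$ lies in this cube and $t_k=2k\eps$ lies in $[T/2+\eps,T-\eps]$. Then $|\cX|\sim nh_1^d$. Put
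\[
K_x=\delta^{-d/2}K\big((\cdot-x)/\delta\big),\qquad\alpha_k^\pm=\eps^{-1/2}\alpha'\big(\pm(\cdot-t_k)/\eps\big),
\]
and for $q\in C^1$
\[
I_{kx}=\eps^{-1}Y(\alpha_k^-\otimes K_x),\quad U_{kx}=Y(\partial_t\alpha_k^+\otimes K_x),\quad U_{kx}(q)=Y(\alpha_k^+\otimes A_qK_x).
\]
By the weak form of \eqref{eq:spde}, $U_{kx}(\vt)-U_{kx}$ is a linear functional of $\dot W$ and $\dot V$ after time $t_k$. The instrument $I_{kx}$ depends only on the noise before $t_k$. Hence
\begin{align}\label{eq:iv}
\bE[I_{kx}U_{kx}]=\bE[I_{kx}U_{kx}(\vt)].
\end{align}

Each of the test functions has the form $\partial_t\varphi$ with $\|\varphi\|+\eps\|\partial_t\varphi\|\lesssim1$. For $U_{kx}(q)$ there is an additional factor $\|q\|_*=\sup(|q|+\delta|\nabla q|)$, with the supremum over the support of $K_x$. For $\varphi$ with time support in $(T/2,T)$, \eqref{eq:G} and $\sup_{t\geq T/2}\|\partial_tm_\vt(t)\|\lesssim1$ imply
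\[
\bE\,Y(\partial_t\varphi)^2\lesssim\|\varphi\|^2+\eps^2\|\partial_t\varphi\|^2.
\]
Within each family the supports are disjoint. So the second moment matrices of the three Gaussian vectors have operator norms $\cO(1)$, $\cO(1)$ and $\cO(\max\|q\|_*^2)$. Moreover, the individual means are $\cO(\sqrt\eps)$, since the time supports have length $\eps$.

\emph{Strength of the instrument.} For $s\le t$, the covariance of $\langle X_s,K_x\rangle$ and $\langle X_t,A_\vt K_x\rangle$ is $\frac12\langle K_x,(e^{-(t-s)A_\vt}-e^{-(t+s)A_\vt})K_x\rangle$. Integrating against $\eps^{-1}\alpha_k^-(s)\alpha_k^+(t)$, we find
\[
\bE[I_{kx}U_{kx}(\vt)]=\tfrac12\|\hat\alpha(\eps A_\vt)K_x\|^2+\cO(\eps),\qquad\hat\alpha(\lambda)=\lambda\int\alpha(t)e^{-\lambda t}\diff t\geq\lambda e^{-\lambda}.
\]
Here the term with $t+s\geq T$ is $\cO(\eps^2)$ after integration by parts. The spectral measure of $\eps A_\vt$ at $K_x$ has first moment at least $\underline\vt\|\nabla K\|^2$ and bounded second moment. It therefore gives mass $\gtrsim1$ to a fixed compact subset of $(0,\infty)$. Thus $b_{kx}:=\bE[I_{kx}U_{kx}(\vt)]/\vt(x)\sim1$.

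\emph{Local polynomials.} Let $(q_i)$ be a basis of the polynomials of degree at most $\lceil\beta\rceil$, orthonormal for the uniform distribution on the cube. Set
\[
\hat a_i=\frac1{|\cX|}\sum_\cX q_i(x)I_{kx}U_{kx},\qquad\hat M_{ij}=\frac1{|\cX|}\sum_\cX q_i(x)I_{kx}U_{kx}(q_j).
\]
By Wick's formula and the operator norm bounds, all entries have variance $\cO(1/|\cX|)$. Since $\|q_j-q_j(x)\vt/\vt(x)\|_*\lesssim\delta/h_1\to0$, we have
\[
\bE\hat M_{ij}=\frac1{|\cX|}\sum_\cX q_i(x)q_j(x)b_{kx}+o(1).
\]
So $\bE\hat M$ has a bounded inverse. Let $\sum_j\theta_jq_j$ be the Taylor polynomial of $\vt$ at the center of the cube. Its $\|\cdot\|_*$-distance from $\vt$ is $\cO(h_1^\beta)$, so \eqref{eq:iv} gives $\bE\hat a=(\bE\hat M)\theta+\cO(h_1^\beta)$.

\emph{Decoupling.} Collect $\hat a$ and $\hat M$ for all cubes in one vector $\Psi$. It has $\cO(h_1^{-d})$ entries, and hence
\[
\bE|\Psi-\bE\Psi|\lesssim n^{-1/2}h_1^{-d}=h_1^\beta.
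\]
Let $\zeta$ be an independent standard normal vector and $\tau=h_1^\beta\log n$. Conditioning on $Y$ shows
\begin{align}\label{eq:decouple}
\TV\big(\cL(Y,\Psi+\tau\zeta),\cL(Y)\otimes\cL(\bE\Psi+\tau\zeta)\big)\le\bE\big[1\wedge|\Psi-\bE\Psi|/\tau\big]\to0.
\end{align}
To define $\tilde\vt$, solve the linear systems with entries taken from $\Psi+\tau\zeta$, and join the resulting polynomials with the weights $\psi_i^2$. Then pick a uniformly closest point of a finite $1/n$-net of $\Theta$. Let $\nu_\vt$ be the law of the same function of $\bE\Psi+\tau\zeta$. With probability tending to one, all entries of $\tau\zeta$ are bounded by $h_1^\beta\log^2n$, and then the error is $\cO(h_1^\beta\log^2n)=o(r)$.

In $\cG_\eps$, let $\Psi$ consist of the coefficients of the local polynomials $\pi_iZ$. They have variance $\cO(n^{-1}h_1^{-d})$, and their means determine $\vt^{-d/4}$ up to $\cO(h_1^\beta)$. The decoupling step is unchanged.
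\end{proof}

\subsection{Necessity of the Threshold}\label{sec:nec}

\begin{proof}[Proof of Theorem \ref{thm:main} b)]
Let $\vt_0=(\underline\vt+\bar\vt)/2$. We only use perturbations $u$ of small $C^{\beta_d}$-norm. These are admissible for all $\beta\le\beta_d$, so we may assume $\beta=\beta_d$.

\emph{The case $d\le2$.} Here $\beta=1+d/2$. Fix $0\ne\chi\in C_c^\infty(\cD)$ and $L\geq1$, and put
\[
U=\frac\delta L\chi\sin(Lx_1/\delta),\qquad g=\partial_1U,\qquad u=cn^{-1/2}g.
\]
Then $\|g\|^2\to\|\chi\|^2/2$ and $\|u\|_{C^\beta}\lesssim cL^\beta$. So $u$ is admissible for some $c=c(L)\in(0,1)$, and $[u]$ is negligible.

With $y_{jk}=\int\vt_0g\nabla e_j\cdot\nabla e_k$, equations \eqref{eq:Isum} and \eqref{eq:w} below give
\[
\cI(g,g)\lesssim\sum_{\lambda_j\le\lambda_k}\frac{y_{jk}^2}{\lambda_j(1+\eps\lambda_j)^2(1+\eps\lambda_k)^2}.
\]
Put $R=\sqrt L/\eps$. For $\lambda_k>R$ we have $(1+\eps\lambda_k)^{-2}\le(\eps\lambda_k\sqrt L)^{-1}$. By \eqref{eq:bessel} and Lemma \ref{lem:spec}, these terms sum to $\cO(n/\sqrt L)$.

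Now let $\lambda_j\le R$, and let $v$ be a unit vector in the span of the $e_k$ with $\lambda_k\le R$. Integration by parts and $H^2$-regularity give $|\int g\nabla e_j\cdot\nabla v|\lesssim\|U\|_\infty\sqrt{\lambda_j}R$. Hence $\sum_{\lambda_k\le R}y_{jk}^2\lesssim\eps L^{-2}\lambda_jR^2$. The remaining terms thus sum to $\cO(\eps L^{-2}R^{2+d/2})=\cO(n/\sqrt L)$.

By Lemmas \ref{lem:lin} and \ref{lem:tv}, $\TV(P_\vt,P_{\vt_0})\le C_1cL^{-1/4}+o(1)$. In $\cG_\eps$ the corresponding distance is at least $c_1c$ for small $\eps$. The constants $C_1,c_1>0$ do not depend on $c$ or $L$. For large fixed $L$, the optimal testing errors in the two experiments therefore stay apart.

\emph{The case $d\geq3$.} Here $h=n^{-1/(2\beta+d)}\sim\delta^{2/(d+1)}$, so $h^{1-d}\sim(h/\delta)^2$. Take the functions $\psi_i$ at scale $h$, and put
\[
a_i=\int_\cD(\kappa_dn\vt_0^{-d/2}-\iota)\psi_i^2.
\]
By Theorem \ref{thm:info} d), $\sum_ia_i\sim n\delta$. By Theorem \ref{thm:info} c), the $\psi_i$ supported in $\{\rho>h\}$ contribute $\cO(n\delta^2/h)=o(n\delta)$ to this sum. There are $\cO(h^{1-d})$ other non-zero terms, and each satisfies $|a_i|\lesssim n\delta h^{d-1}\sup_\cD\psi_i^2$.

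Consequently $a_i\sim n\delta h^{d-1}$ for $\gtrsim h^{1-d}$ indices. For these, $\sup_\cD\psi_i^2\gtrsim1$ and hence $\|\psi_i\|^2\sim h^d$. Select $m\sim h^{1-d}$ of them with disjoint supports. With a small constant $c$, consider the admissible perturbations
\[
u=ch^\beta\sum_{i=1}^ms_i\psi_i,\qquad s\in\{-1,1\}^m.
\]
They belong to $\Theta(\vt_0)$, and Proposition \ref{prop:shift} applies because $\beta_d>d$.

Since $nh^{2\beta+d}=1$, the experiment $\cS(\cJ)$ amounts to observing independent variables $\cN(b_is_i,1)$ with $b_i\sim1$. Put $\tilde b_i^2=b_i^2-c^2h^{2\beta}a_i$, so that
\[
b_i-\tilde b_i\sim\delta/h\sim m^{-1/2}.
\]
By Theorem \ref{thm:info} b), the Gram matrix $\Gamma$ of $\cS(\cI)$ differs from $\operatorname{diag}(\tilde b_i^2)$ by $\cO(\delta^2/h^2+\delta)=o(m^{-1/2})$ in operator norm. Both matrices are bounded below, so the same holds for their square roots. Thus $|\Gamma^{1/2}s-\operatorname{diag}(\tilde b_i)s|\to0$ uniformly in $s$, and $\cS(\cI)$ is asymptotically equivalent to observing independent variables $\cN(\tilde b_is_i,1)$.

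Give $s$ the uniform prior, and let $\Phi$ be the normal distribution function. A guess of $s$ incurs loss one if it has fewer than $\sum_i\Phi(b_i)$ correct signs, and loss zero otherwise. The posterior is a product measure, so the signs of the observations are a Bayes rule in both experiments. They are correct independently, with probabilities $\Phi(b_i)$ and $\Phi(\tilde b_i)$, respectively. By the central limit theorem, the Bayes risk in $\cG_\eps$ tends to $1/2$. In $\cE_\eps$ its lower limit exceeds $1/2$, because $\sum_i(\Phi(b_i)-\Phi(\tilde b_i))\gtrsim\sqrt m$.
\end{proof}

\subsection{The Reaction Term}\label{sec:semi}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
\emph{Compactness of the densities.} Let $\vt\to\vt_0$ uniformly within $\Theta$. Then $\|u\|_{C^1}\to0$, so $\|E_u\|\to0$ and $\|m_\vt-m_0\|\lesssim\|u\|_\infty\to0$. The operator $G_0$ is Hilbert--Schmidt on $\cH$ for $d=1$, and from $\cH$ to $L^2([0,T];H^{-d}(\cD))$ for $d\geq2$. In these norms $G_\vt=G_0(1+E_u)^{-1}\to G_0$.

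For $d=1$, the Gaussian variables $X^\vt_t(x)$ have bounded means and variances. It follows in all dimensions that $\int_0^T\bE\|X_t^\vt-X_t^{\vt_0}\|_{\mathbb X}^k\diff t\to0$ for every $k$. Hence $F(X^\vt)\to F(X^{\vt_0})$ in mean square. So $L_\vt\to L_{\vt_0}$ in probability, and in $L^1$ by Scheff\'e's lemma. As $\Theta$ is compact, $\vt\mapsto L_\vt\in L^1$ is uniformly continuous with compact range.

In particular, the $L_\vt$ are uniformly integrable. Thus \eqref{eq:decouple} remains true in $\cE^F_\eps$, with $\bE\Psi$ still denoting the mean in the linear model. Lemma \ref{lem:pilot} therefore holds in $\cE^F_\eps$ with the same estimator.

\emph{Local equivalence with the linear model.} Consider any set of parameters $\vt_0(1+u)$ on which $[u]$ is negligible. Let $(\varphi_i)\subset C_c^\infty((0,T)\times\cD)$ be an orthonormal basis of $\cH$, and put
\[
\chi_i=-\partial_t\varphi_i+A_0\varphi_i,\qquad\hat W_i=(Y-m_0)(\chi_i)=\bar Y(Q_0^{1/2}\chi_i).
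\]
Since $G_\vt^*\chi_i=(1+E_u^*)^{-1}\varphi_i$, we have $\hat W_i-\dot W(\varphi_i)\to0$ in mean square in the linear model, for each $i$ and uniformly in the parameters.

Fix $\gamma>0$. By compactness, each $L_{\vt_0}$ is within $\gamma$ in $L^1$ of some $g(\dot W(\varphi_1),\dots,\dot W(\varphi_k))$. Here $k$ is fixed and $g$ belongs to a finite set of bounded, non-negative Lipschitz functions. Then
\[
\bE|L_\vt-g(\hat W_1,\dots,\hat W_k)|\le\gamma+o(1).
\]
Let $\Pi$ be the orthogonal projection onto the span of the $Q_0^{1/2}\chi_i$ with $i\le\log n$. We have $\|D_u-\Pi^\perp D_u\Pi^\perp\|_{S_2}\le2\sqrt{\log n}\|D_u\|\to0$. By Lemma \ref{lem:lin}, the law of $(\Pi\bar Y,\Pi^\perp\bar Y)$ in the linear model is thus within $o(1)$ of a product $\cN_\Pi\otimes P_u^\perp$, where $\cN_\Pi$ is standard normal.

The variable $g(\hat W_1,\dots,\hat W_k)$ is a bounded function of $\Pi\bar Y$ that does not depend on $u$. So in the semilinear model the law is within $\gamma+o(1)$ of $(g\cN_\Pi)\otimes P_u^\perp$. Let $\nu$ be the law of $\Pi\bar Y$ in the semilinear model at $\vt_0$. The case $u=0$ shows that $\nu$ is within $\gamma+o(1)$ of $g\cN_\Pi$. Since $\gamma$ is arbitrary, the semilinear law is within $o(1)$ of $\nu\otimes P_u^\perp$.

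Replacing $\Pi\bar Y$ by an independent draw from $\cN_\Pi$, or from $\nu$, therefore converts each model into the other. The first of these kernels does not involve $F$. The argument applies to $\Theta(\vt_0)$ for $\beta>\beta_d$, and to both submodels of Appendix \ref{sec:nec}. The proof of Theorem \ref{thm:main} now carries over.
\end{proof}

\section{Proof of Theorem \ref{thm:info}}\label{sec:proofinfo}

\subsection{The Finite Time Horizon}

Put $y_{jk}=\int\vt_0u\nabla e_j\cdot\nabla e_k$. The $(j,k)$ block of $D_u$ is $-y_{jk}\sN_{\lambda_j}(\sG_{\lambda_k}+\sG_{\lambda_j}^*)\sN_{\lambda_k}^*$. Hence
\begin{align}\label{eq:Isum}
\cI(u,u)=\sum_{j,k}y_{jk}^2\,w_T(\lambda_j,\lambda_k),
\end{align}
where $w_T(a,b)=\frac12\tr[\sN_a^*\sN_a(\sG_b+\sG_a^*)\sN_b^*\sN_b(\sG_b^*+\sG_a)]$. Its stationary counterpart per unit time is
\[
w(a,b)=\frac1{4\pi}\int_\R\frac{(a+b)^2\,\diff\omega}{(\omega^2+a^2)(\omega^2+b^2)(1+\eps^2(\omega^2+a^2))(1+\eps^2(\omega^2+b^2))}.
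\]
Note that $a^2w(a,a)=\eps^{-1}f(\eps a)$. We claim that
\begin{align}\label{eq:w}
w\lesssim W_1,\qquad|w_T-Tw|\lesssim W_2,\qquad W_i(a,b):=\frac{(a\wedge b)^{-i}}{(1+\eps a)^2(1+\eps b)^2}.
\end{align}
The first bound follows from $\int(\omega^2+a^2)^{-1}(\omega^2+b^2)^{-1}\diff\omega=\pi/(ab(a+b))$.

For the second, replace $\sG_a$ by the inverse of $\partial_t+a$ with periodic boundary conditions, and do the same for $\sG_b$. These are rank one perturbations. As $\sN_a^*\sN_a=1-\eps^2(\sG_a^*\sG_a+\eps^2)^{-1}$, the product under the trace changes by an operator of rank at most eight. Both products have norm $\cO(W_2)$, so the trace changes by $\cO(W_2)$. In the Fourier basis, the periodic expression is a Riemann sum for $Tw$ with mesh $2\pi/T$. The integrand decreases in $|\omega|$, so the error is of the order of its value at zero, which is $\cO(W_2)$. This proves \eqref{eq:w}.

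The vector fields $\sqrt{\vt_0/\lambda_k}\,\nabla e_k$ are orthonormal. Bessel's inequality gives
\begin{align}\label{eq:bessel}
\sum_k\frac{y_{jk}^2}{\lambda_k}\le\int\vt_0u^2|\nabla e_j|^2.
\end{align}
For $\lambda_j\le\lambda_k$ we have $(1+\eps\lambda_k)^{-2}\le(\eps\lambda_k)^{-1}(1+\eps\lambda_j)^{-1}$. By symmetry and Lemma \ref{lem:spec}, for $i=1,2$,
\[
\sum_{j,k}y_{jk}^2W_i(\lambda_j,\lambda_k)\lesssim\frac1\eps\int u^2\sum_j\frac{|\nabla e_j|^2}{\lambda_j^i(1+\eps\lambda_j)^3}\lesssim n\delta^{i-1}\|u\|^2.
\]
This proves a), and it allows us to replace $w_T$ by $Tw$ in b).

\subsection{Reduction to the Diagonal}

Choose a smooth $\chi:(0,\infty)\to[0,1]$ that vanishes on $(0,1/2]$ and satisfies $\chi(t)+\chi(1/t)=1$. Put $\tilde w(a,b)=2\chi(b/a)w(a,b)$. By symmetry, we may replace $w$ by $\tilde w$ in the sum, and $\tilde w(a,a)=w(a,a)$.

For $|\arg b|\le\pi/4$ and $t\geq0$ we have $|t+b^2|\gtrsim t+|b|^2$. So $w$ is holomorphic in $b$ on this sector, with $|w(a,b)|\lesssim w(a,|b|)$. Cauchy's estimates and \eqref{eq:w} yield, for all $a,b>0$ and $i=0,1,2$,
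\[
|\partial_b^i\tilde w(a,b)|\lesssim a^{-i}\bar w(a),\qquad\bar w(a)=a^{-1}(1+\eps a)^{-4}.
\]
Fix $j$, write $a=\lambda_j$ and $b=\lambda_k$, and put
\[
x_{jk}=\int ue_je_k,\quad p_{jk}=\int\vt_0(\nabla u\cdot\nabla e_j)e_k,\quad z_{jk}=x_{jk}^2\big((b-a)^2\wedge a|b-a|\big).
\]
Then $y_{jk}=ax_{jk}-p_{jk}$. Expand the square $y_{jk}^2$, and expand $\tilde w(a,\cdot)$ around $a$, to first order in the term with $x_{jk}^2$ and to order zero in the mixed term. This gives
\begin{align*}
y_{jk}^2\tilde w(a,b)&=a^2w(a,a)x_{jk}^2+a^2\partial_b\tilde w(a,a)(b-a)x_{jk}^2-2aw(a,a)x_{jk}p_{jk}\\
&\quad+\cO\big(\bar w(a)(p_{jk}^2+z_{jk})\big).
\end{align*}
The explicit terms can be summed over $k$ by Parseval's identity and integration by parts:
\begin{gather*}
\sum_kx_{jk}^2=\int u^2e_j^2,\qquad\sum_k(\lambda_k-\lambda_j)x_{jk}^2=\int\vt_0|\nabla u|^2e_j^2,\\
\sum_kx_{jk}p_{jk}=-\frac14\int e_j^2\,\nabla\cdot(\vt_0\nabla u^2).
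\end{gather*}
For the remainder, the symmetry of $y_{jk}$ gives $(b-a)x_{jk}=p_{kj}-p_{jk}$. Also $(b-a)^2\wedge a|b-a|\le(b-a)^2(1\wedge2a/b)$. Hence $z_{jk}\lesssim p_{jk}^2+ap_{kj}^2/b$. Parseval's identity for the first term and Bessel's inequality, as in \eqref{eq:bessel}, for the second show that
\[
\sum_k(p_{jk}^2+z_{jk})\lesssim\int|\nabla u|^2\big(|\nabla e_j|^2+\lambda_je_j^2\big).
\]
Summing over $j$, we arrive at
\begin{align*}
&\Big|T\sum_{j,k}y_{jk}^2w(\lambda_j,\lambda_k)-\int\iota u^2\Big|\\
&\qquad\lesssim\int\big(|\nabla u|^2+|\nabla\cdot(\vt_0\nabla u^2)|\big)\sum_j\bar w(\lambda_j)\big(|\nabla e_j|^2+\lambda_je_j^2\big).
\end{align*}
The inner sum is $\cO(\delta^{-d})=\cO(n\delta^2)$ by Lemma \ref{lem:spec}. Since $\|\nabla u\|^2\lesssim\|u\|\|u\|_{H^2}$, part b) follows.

\subsection{Heat Kernel Asymptotics}

Let $\phi_0$ be the angle from Lemma \ref{lem:two}. We first construct a complex measure $\mu$ on the sector $|\arg z|\le\phi_0$ such that
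\begin{align}\label{eq:mu}
f(a)=\int e^{-za}\mu(\diff z)\quad(a>0),\qquad\int|z|^\gamma|\mu|(\diff z)<\infty\quad(-\tfrac{11}4<\gamma<1).
\end{align}
The function $f$ is holomorphic for $\operatorname{Re}a>0$, and $|f(a)|\lesssim f(|a|)\lesssim|a|\wedge|a|^{-3}$ on every smaller sector. So $f_1(a)=(1+a)^{11/4}f(a)$ is $\cO(|a|\wedge|a|^{-1/4})$ there.

Write $f_1(a)$ as a Cauchy integral over the rays $\arg\zeta=\pm(\pi-\phi_0)/2$. On these rays insert $(a-\zeta)^{-1}=\int e^{-z(a-\zeta)}\diff z$, integrated along $\arg z=\pm\phi_0$. As $\operatorname{Re}(z\zeta)=-|z||\zeta|\sin(\phi_0/2)$, this represents $f_1$ as the Laplace transform of a density of size $\cO(|z|^{-3/4}\wedge|z|^{-2})$ on the two $z$-rays. Convolution with the gamma distribution of shape $11/4$ gives \eqref{eq:mu}. By \eqref{eq:f} and Fubini's theorem,
\begin{align}\label{eq:mukappa}
\int(4\pi z)^{-k/2}\mu(\diff z)=\kappa_k,\qquad1\le k\le5.
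\end{align}

\emph{Proof of c).} Let $p_z$ be the kernel of $e^{-zA_0}$. Fix $x$ and put
\[
H(z)=(4\pi\vt_0(x)z)^{d/2}p_z(x,x)-1.
\]
Since $|p_z(x,x)|\le p_{\operatorname{Re}z}(x,x)$, Lemma \ref{lem:heat} shows that $H$ is bounded on $|\arg z|\le\pi/4$.

Let $q_s$ be the heat kernel of $\vt_0(x)\Delta$ on $\R^d$, centered at $x$. Let $\chi$ be a cutoff at scale $\rho=\rho(x)$ that is supported in $\cD$ and equals one within distance $\rho/2$ of $x$. Differentiation gives
\[
|(\partial_s+A_0)(\chi q_s)(y)|\lesssim\big(\|\nabla\vt_0\|_\infty s^{-1/2}+s\rho^{-4}\big)s^{-d/2}e^{-c|x-y|^2/s}.
\]
Duhamel's formula reads
\[
q_t(x)-p_t(x,x)=\int_0^t\!\!\int_\cD p_{t-s}(x,y)(\partial_s+A_0)(\chi q_s)(y)\,\diff y\,\diff s.
\]
With the Gaussian bound of Lemma \ref{lem:heat}, it yields $|H(t)|\lesssim\|\nabla\vt_0\|_\infty\sqrt t+t^2\rho^{-4}$ for $t>0$. By Lemma \ref{lem:two}, for $|\arg z|\le\phi_0$,
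\[
|H(z)|\lesssim\big(\|\nabla\vt_0\|_\infty|z|^{1/2}\big)^{1-\eta}+\big(1\wedge|z|\rho^{-2}\big).
\]
Now $\iota(x)=n\int(4\pi\vt_0(x)z)^{-d/2}(1+H(\eps z))\mu(\diff z)$. Part c) follows from \eqref{eq:mukappa} and \eqref{eq:mu}, since only moments of orders in $[-5/2,1/2]$ occur.

\emph{Proof of d).} Let $\vt_0$ be constant, and put
\[
\tilde H(z)=(4\pi\vt_0z)^{d/2}\tr e^{-zA_0}-|\cD|+\tfrac14|\partial\cD|(4\pi\vt_0z)^{1/2}.
\]
This function is $\cO(1+|z|^{1/2})$ on $|\arg z|\le\pi/4$, and $\tilde H(t)=\cO(t)$ as $t\downarrow0$ by Lemma \ref{lem:heat}. Lemma \ref{lem:two} gives $|\tilde H(z)|\lesssim|z|^{3/4}$ for $|\arg z|\le\phi_0$. Insert this into $\int\iota=T\eps^{-1}\int\tr e^{-\eps zA_0}\mu(\diff z)$ and use \eqref{eq:mukappa} with $k=d$ and $k=d-1$. The remainder is $\cO(n\delta^{3/2})$. \qed

\section{Auxiliary Results}

\begin{lemma}[from covariances to shifts]\label{lem:clt}
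Let $D_1,\dots,D_m$, $m\le n$, be self-adjoint Hilbert--Schmidt operators with $\frac12\tr(D_iD_j)=\delta_{ij}$. Put $\varsigma=\|\sum_iD_i^2\|_{S_2}$ and $D(v)=\sum_iv_iD_i$. Let $\gamma\le1/2$. On the set of $v\in\R^m$ with $|v|\le n$ and $\|D(v)\|_{S_4}\le\gamma$, the Le Cam distance between the families $\cN(0,1+D(v))$ and $\cN(v,I_m)$ is
\[
\cO\big((\varsigma+\gamma^2)\sqrt{\log n}+n^{-1}\big).
\]
\end{lemma}

\begin{proof}
Let $C=(1-D(v))^{-1}$. Then $\|C-1-D(v)\|_{S_2}\le2\gamma^2$, so by Lemma \ref{lem:tv} we may assume that we observe $y$ with law $\cN(0,C)$. Its density with respect to $\cN(0,1)$ is proportional to $\exp\langle v,S\rangle$. Here $S_i=\frac12{:}\langle y,D_iy\rangle{:}$, and the colons denote centering under $\cN(0,1)$.

Let $\theta=n^{-2}$, and adjoin an independent standard normal vector $y'\in\R^m$. At a cost of $\theta|v|\le1/n$ we change its mean to $\theta v$. The joint density is then proportional to $\exp\langle v,S+\theta y'\rangle$, so $S+\theta y'$ is sufficient. It remains to compare its law with $\cN(v,I_m)$.

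Write $y=C^{1/2}\zeta$ with white noise $\zeta$, and $\tilde D_i=C^{1/2}D_iC^{1/2}$. Then $\bE S_i=\frac12\tr(D_i(C-1))$, and Bessel's inequality gives $|\bE S-v|\lesssim\gamma^2$. The centered vector has entries $\frac12{:}\langle\zeta,\tilde D_i\zeta\rangle{:}$. By Gaussian integration by parts, it satisfies the hypothesis of Lemma \ref{lem:stein} with $\tau_{ij}=\frac12\langle\tilde D_i\zeta,\tilde D_j\zeta\rangle$. We have
\[
\sum_{i,j}\operatorname{Var}(\tau_{ij})\le\sum_{i,j}\|\tilde D_i\tilde D_j\|_{S_2}^2=\Big\|\sum_i\tilde D_i^2\Big\|_{S_2}^2\lesssim\varsigma^2,
\]
since $\sum_i\tilde D_i^2\le2C^{1/2}(\sum_iD_i^2)C^{1/2}$. Moreover,
\[
\bE\tau_{ij}-\delta_{ij}=\tfrac12\tr\big[\big(CD_i(C-1)+(C-1)D_i\big)D_j\big].
\]
Bessel's inequality in $j$ gives
\[
\|\bE\tau-I_m\|_{S_2}^2\lesssim\sum_i\|D_i(C-1)\|_{S_2}^2=\tr\Big[(C-1)^2\sum_iD_i^2\Big]\lesssim\gamma^2\varsigma.
\]
Thus $\bE\|\tau-I_m\|_{S_2}^2\lesssim(\varsigma+\gamma^2)^2$. By Lemma \ref{lem:stein} and Pinsker's inequality, the law of $S+\theta y'$ is within $\cO((\varsigma+\gamma^2)\sqrt{\log n})$ of $\cN(\bE S+\theta^2v,(1+\theta^2)I_m)$. Lemma \ref{lem:tv} completes the proof.
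\end{proof}

\begin{lemma}[triangular factorization]\label{lem:chol}
Let $R$ be a symmetric operator of negligible norm on a finite-dimensional Euclidean space. Let $|\cdot|_*$ be a second Hilbert norm with $|v|/n\le|v|_*\le n|v|$ and $|\langle Rv,v\rangle|\le|v||v|_*$. For large $n$ there is an operator $M$ with
\[
(1+M)^*(1+M)=1+R,\qquad|Mv|\lesssim|v|_*\log^2n.
\]
\end{lemma}

\begin{proof}
Write $|v|_*=|Lv|$ with $L$ positive. Let $\Pi_j$ be the spectral projection of $L$ for $[0,2^j/n]$, where $0\le j<J$, $J\lesssim\log n$ and $\Pi_{J-1}=1$. Put $\Pi_{-1}=0$ and $\Pi_j'=\Pi_j-\Pi_{j-1}$. The hypothesis gives $\|\Pi_jR\Pi_j\|\le2^j/n$.

For symmetric $U$ define $\cT U=\sum_j(\Pi_{j-1}+\frac12\Pi_j')U\Pi_j'$. Then
\[
\cT U+(\cT U)^*=U,\qquad\|\cT U\|\le J\|U\|,\qquad(\cT U)\Pi_j=\cT(\Pi_jU\Pi_j).
\]
Once $8J^2\|R\|\le1$, the map $M\mapsto\cT(R-M^*M)$ is a contraction of the ball $\|M\|\le2J\|R\|$. Its fixed point satisfies $M+M^*+M^*M=R$. Furthermore,
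\[
\|M\Pi_j\|\le J\big(2^j/n+\|M\|\|M\Pi_j\|\big),
\]
so $\|M\Pi_j\|\le2J2^j/n$. Since $L\geq2^{j-1}/n$ on the range of $\Pi_j'$, we get $|Mv|\le4J\sum_j|L\Pi_j'v|\le4J^2|v|_*$.
\end{proof}

\begin{lemma}[spectral sums]\label{lem:spec}
Let $\beta>1$. Then $\lambda_1\gtrsim1$, and uniformly in $x\in\cD$ and $R>0$,
\[
\sum_{\lambda_j\le R}\big(Re_j(x)^2+|\nabla e_j(x)|^2\big)\lesssim R^{1+d/2}.
\]
Consequently $\#\{j:\lambda_j\le R\}\lesssim R^{d/2}$, and for $i\in\{1,2\}$ and $\gamma>d/2$,
\[
\sum_j\frac{\lambda_je_j(x)^2+|\nabla e_j(x)|^2}{\lambda_j^i(1+\eps\lambda_j)^\gamma}\lesssim\delta^{i-1-d}.
\]
\end{lemma}

\begin{proof}
Poincar\'e's inequality bounds $\lambda_1$. The Gaussian bound at $t=1/R$ gives $\sum_{\lambda_j\le R}e_j(x)^2\lesssim R^{d/2}$. A unit vector $v$ in the span of these $e_j$ therefore satisfies $\|v\|_{L^6}\lesssim R^{d/6}$ and $\|A_0v\|_{L^6}\lesssim R^{1+d/6}$. The elliptic estimate $\|v\|_{W^{2,6}}\lesssim\|A_0v\|_{L^6}+\|v\|_{L^6}$ \cite[Theorem 9.13]{GT01} and the Gagliardo--Nirenberg inequality give
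\[
\|\nabla v\|_\infty\lesssim\|v\|_{W^{2,6}}^{1/2+d/12}\|v\|_{L^6}^{1/2-d/12}\lesssim R^{1/2+d/4}.
\]
Taking the supremum over $v$ bounds the gradients. The last claim follows by summing over dyadic ranges of $\lambda_j$.
\end{proof}

\section{Further Results from the Literature}

\begin{lemma}[see the appendix of \cite{Rei11} and Section 2 of \cite{PR25}]\label{lem:tv}
Let $D,D'$ be self-adjoint with $1+D\geq0$ and $\|D'\|\le1/2$. Then, for cylindrical Gaussian laws and with an absolute constant,
\[
\TV\big(\cN(a,1+D),\cN(0,1+D')\big)\lesssim\|a\|+\|D-D'\|_{S_2}.
\]
\end{lemma}

\begin{lemma}[see \cite{NPS14} and Proposition 2.4 in \cite{LNP15}]\label{lem:stein}
Let $U$ be a centered random vector in $\R^m$ and $\tau$ a random matrix with $\bE[U\varphi(U)]=\bE[\tau\nabla\varphi(U)]$ for all smooth test functions $\varphi$. Let $\zeta$ be an independent standard normal vector and $\theta>0$. Then the relative entropy of $(U+\theta\zeta)/\sqrt{1+\theta^2}$ with respect to $\cN(0,I_m)$ is at most
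\[
\tfrac12\log(1+\theta^{-2})\,\bE\|\tau-I_m\|_{S_2}^2.
\]
\end{lemma}

\begin{proof}
The cited proposition bounds the relative Fisher information at time $t$ of the Ornstein--Uhlenbeck flow by $e^{-4t}(1-e^{-2t})^{-1}\bE\|\tau-I_m\|_{S_2}^2$. Integrate de Bruijn's formula over $t\geq\frac12\log(1+\theta^2)$.
\end{proof}

\begin{lemma}[see \cite{Aro68} and \cite{MS67}]\label{lem:heat}
The Dirichlet heat kernel of $A_0$ satisfies $0\le p_t(x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}$ for all $t>0$, where $C$ depends only on $d$, $\underline\vt$ and $\bar\vt$. For the Dirichlet Laplacian $-A_1$, as $t\downarrow0$,
\[
(4\pi t)^{d/2}\tr e^{-tA_1}=|\cD|-\tfrac14\sqrt{4\pi t}\,|\partial\cD|+\cO(t).
\]
\end{lemma}

\begin{lemma}[two-constants theorem, see Section 4.3 in \cite{Ran95}]\label{lem:two}
There is $\phi_0=\phi_0(\eta)\in(0,1/4)$ with the following property. Let $t>0$, and let $H$ be holomorphic with $|H|\le C$ on the disc $|z-t|<t/2$. If $|H|\le\gamma\le C$ on the real diameter, then $|H(te^{i\phi})|\le\gamma^{1-\eta}C^\eta$ for $|\phi|\le\phi_0$.
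\end{lemma}

\begin{proof}
Apply the two-constants theorem on each half disc. The harmonic measure of the diameter at $te^{i\phi}$ does not depend on $t$ and tends to one as $\phi\to0$.
\end{proof}

\end{document}
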